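\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\Per}{\textup{Per}}
\newcommand{\NL}{\textup{NL}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}

\title[A sharp lower bound at every volume fraction]
{A sharp lower bound for the Ohta--Kawasaki energy at every volume fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

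\begin{document}

\begin{abstract}
We find, for every volume fraction, the best constant in the inequality
between the perimeter and the Coulomb energy of a set in a three-dimensional
convex container. The same bound holds on flat tori. The constant is explicit,
and at small volume fraction it is the one given by the Wigner--Seitz
approximation. The two extreme cases of the inequality are the optimal binding
energy in Gamow's liquid drop model and the minimality of lamellae at symmetric
composition. In between, it determines the bulk ground state energy of the
sharp interface Ohta--Kawasaki functional up to an explicit factor, whose
numerical value never exceeds $1.023$. The proof rests on a new lower bound for
the torsional rigidity.
\end{abstract}

\maketitle

\section{Introduction}

Diblock copolymer melts and the nuclear matter in the crust of a neutron star
are described by the same variational model. Two phases are present in a fixed
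proportion. Surface tension tends to separate them, while a Coulomb force tends
to mix them. The outcome is a pattern with an intrinsic length scale, whose
type changes with the proportion of the phases.

If $E$ is the region occupied by one phase in a container $\Om$, and
$m=|E|/|\Om|$ is its volume fraction, the energy is
\begin{equation}\label{e.F}
F_\gamma(E;\Om):=\Per(E;\Om)+\gamma\,\NL(E;\Om),\qquad
\NL(E;\Om):=\int_\Om|\nabla v|^2 .
\end{equation}
Here $\gamma>0$, $\Per(E;\Om)$ is the perimeter of $E$ relative to $\Om$, and
\begin{equation}\label{e.v}
-\Delta v=\chi_E-m\ \text{ in }\Om,\qquad
\de_\nu v=0\ \text{ on }\de\Om,\qquad \int_\Om v=0 .
\end{equation}
In this paper we prove a sharp lower bound for \eqref{e.F} in three
dimensions. No assumption is made on $m$, on $\gamma$, on the size of $\Om$ or
on the shape of $E$.

\subsection{The Ohta--Kawasaki functional and its phase diagram}
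The functional \eqref{e.F} is the sharp interface form of the free energy
introduced in \cite{OK}. In a large container its minimizers are expected to be
round droplets on a body-centered cubic lattice for small $m$, a hexagonal
array of cylinders for intermediate $m$, and lamellae for $m$ close to $1/2$.
This picture comes from comparing the energies of a few candidates
\cite{OK,RPW}. The comparison is often made in the \emph{Wigner--Seitz
approximation}, which replaces the periodicity cell by a ball or a circular
cylinder. Calculations of this kind say nothing about the patterns that were not
tried. What is missing is a lower bound, valid for all sets, that is accurate
enough to be compared with them.

\subsection{A sharp inequality}
By a \emph{container} we mean either a bounded convex open subset of $\R^3$, or
a closed connected Riemannian $3$-manifold with nonnegative Ricci curvature.
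Flat tori, that is periodic boundary conditions, are the main example of the
second kind.

For $\mu\le 1/3$ we set
\begin{equation}\label{e.tau}
\tau(\mu):=\frac35\,\frac{1+3t+6t^2+5t^3}{(1+t+t^2)^3},\qquad t:=(1-3\mu)^{1/3},
\end{equation}
and for $0<m<1$
\begin{equation}\label{e.Psi}
\Psi(m):=m^2(1-m)^2\,\Theta(m),\qquad
\Theta(m):=\min_k\Big\{m\,\tau(mk)+(1-m)\,\tau\big(-(1-m)k\big)\Big\},
\end{equation}
where $k$ ranges over the interval on which both terms are defined. The
function $\Psi$ is symmetric about $1/2$. It comes from a Wigner--Seitz cell
which is allowed to have a concentric cavity, see \S~\ref{ss.cells}.

\begin{theorem}\label{t.main}
Let $\Om$ be a container and let $E\subset\Om$ be a set of finite perimeter
with volume fraction $m\in(0,1)$. Then
\begin{equation}\label{e.main}
\Per(E;\Om)^2\,\NL(E;\Om)\ \ge\ \Psi(m)\,|\Om|^3 ,
\end{equation}
and therefore $F_\gamma(E;\Om)\ge 3\,(\gamma\Psi(m)/4)^{1/3}\,|\Om|$ for all
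$\gamma>0$. Moreover:
\begin{itemize}
\item[(i)] for every $m\in(0,1)$, $\Psi(m)$ is the largest constant for which
\eqref{e.main} holds in all convex containers;
\item[(ii)] if $m\le m_0:=(1+\sqrt6)^{-3}=0.024\ldots$, then
\begin{equation}\label{e.WS}
\Psi(m)=\tfrac95\,m^3\,\big(2-3m^{1/3}+m\big),
\end{equation}
and equality holds in \eqref{e.main} when $E$ and $\Om$ are concentric balls;
\item[(iii)] if $\Om$ is a flat torus, equality holds in \eqref{e.main} if and
only if $m=1/2$ and $E$ consists of equally spaced parallel slabs of equal
width.
\end{itemize}
\end{theorem}

The main application concerns large containers. Let $Q_L=(0,L)^3$. By the work
of Alberti, Choksi and Otto \cite{ACO} and by scaling, there is a number $e(m)$
such that
\begin{equation}\label{e.bulk}
\lim_{L\to\infty}L^{-3}\min\big\{F_\gamma(E;Q_L):\ |E|=mL^3\big\}
=\gamma^{1/3}e(m).
\end{equation}
For $m\le1/2$, the three classical patterns give the constants
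\begin{equation}\label{e.three}
\begin{aligned}
\Psi_S(m)&=\tfrac95\,m^3\big(2-\tfrac{10}3\alpha_3\,m^{1/3}+m\big),\\
\Psi_C(m)&=m^3\big(m+\tfrac12-4\alpha_2-\log m\big),\qquad
\Psi_L(m)=\tfrac13\,m^2(1-m)^2 ,
\end{aligned}
\end{equation}
where $\alpha_3=0.89592\ldots$ and $\alpha_2=0.37437\ldots$ are the Madelung
constants of the body-centered cubic and of the triangular lattice
\cite{CM,AJ}. We write $\Psi^+:=\min\{\Psi_S,\Psi_C,\Psi_L\}$.

\begin{corollary}\label{c.bulk}
For every $m\in(0,1/2]$,
\begin{equation}\label{e.bulk bounds}
3\,\big(\Psi(m)/4\big)^{1/3}\le e(m)\le 3\,\big(\Psi^+(m)/4\big)^{1/3}.
\end{equation}
If $E_L$ are minimizers in \eqref{e.bulk}, then
$L^{-3}\Per(E_L;Q_L)\to\frac23\gamma^{1/3}e(m)$.
\end{corollary}

A numerical evaluation of the two sides of \eqref{e.bulk bounds} gives the
following values.
\[
\begin{array}{c|cccccccc}
m&0.01&0.05&0.1&0.2&0.3&0.35&0.4&0.5\\ \hline
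\Psi/m^3&2.455&1.699&1.263&0.771&0.480&0.376&0.291&0.167\\
\Psi^+/m^3&2.460&1.710&1.285&0.812&0.506&0.402&0.300&0.167\\
(\Psi^+/\Psi)^{1/3}&1.001&1.002&1.006&1.017&1.018&1.023&1.010&1
\end{array}
\]
Numerically the ratio is largest near $m=0.35$, where cylinders and lamellae
exchange roles. So the ground state energy and the interfacial area per unit
volume are known within $2.3\%$ over the whole phase diagram. No pattern,
periodic or not, can improve on spheres, cylinders and lamellae by more than
this amount.

The second application concerns single droplets. Cicalese and Spadaro \cite{CS}
studied \eqref{e.F} with the perimeter taken in the whole space. They proved
that, for small volume and $\gamma r^3$ small, the minimizer is one nearly round
droplet of radius $r$, and that it is exactly round only if $\Om$ is a ball. We
show that the ball is also the best convex container, in an explicit range of
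the parameters.

\begin{corollary}\label{c.droplet}
Let $\Om\subset\R^3$ be bounded, open and convex, and let $E\subset\Om$ have
volume fraction $m\le m_0$. Let $B_r\subset B_R$ be concentric balls with
$|B_r|=|E|$ and $|B_R|=|\Om|$. If $\gamma\,r^3\,(2-3m^{1/3}+m)\le 15/2$, then
\[
\Per(E;\R^3)+\gamma\,\NL(E;\Om)\ \ge\ \Per(B_r;\R^3)+\gamma\,\NL(B_r;B_R),
\]
and equality is possible only if $E$ is a ball.
\end{corollary}

Inequality \eqref{e.main} with an unspecified constant is well known, and it
underlies the scaling law of the minimal energy \cite{Ch,ACO,CO}. Sharp
information was available at the two ends of the phase diagram. As $m\to0$, the
leading term of $e(m)$ is given by the least energy per unit volume in Gamow's
liquid drop model \cite{KMN,EFK}. Frank, Lewin and Seiringer \cite{FLS}
identified the next term with the energy of jellium. The liquid drop problem was
solved recently by Chodosh and Gianocca \cite{CG}. At $m=1/2$, Reggiani
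\cite{Reg} proved that lamellae are global minimizers and described the cases of
equality.

Theorem~\ref{t.main} joins these two ends by a single inequality. Its case
$m=1/2$ on tori is Reggiani's result in three dimensions. Its limit $m\to0$ is
the value of the binding energy found in \cite{CG}, see Remark~\ref{r.gamow}.
The second coefficient in \eqref{e.WS} is the constant in the lower bound of
Lieb and Narnhofer \cite{LN} for point charges, which is thus valid for droplets
of any shape and with no error term. For a fixed $m\neq1/2$ we know of no
earlier lower bound of comparable accuracy.

\subsection{The role of the torsion function}
Let $U$ be an open set with regular boundary, and let $w$ be its torsion
function: $-\Delta w=1$ in $U$ and $w=0$ on $\de U$. Denote by $H$ the sum of
the principal curvatures of $\de U$, which is positive for a ball. We set
\begin{equation}\label{e.T}
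T(U):=\int_Uw=\int_U|\nabla w|^2,\qquad
\bar\mu(U):=\frac1{2\,\Per(U)}\int_{\de U}H\,|\nabla w| .
\end{equation}
The number $\bar\mu$ is scale invariant. It equals $1/3$ for a ball, $1/4$ for a
cylinder and $0$ for a slab. Our main tool is the following estimate.

\begin{theorem}\label{t.torsion}
Let $\Om$ be a closed connected $3$-manifold with $\Ric\ge0$, and let
$U\subset\Om$ be open with nonempty $C^{3,\alpha}$ boundary. Then
$\bar\mu(U)\le1/3$ and
\begin{equation}\label{e.torsion}
T(U)\ \ge\ \tau\big(\bar\mu(U)\big)\,\frac{|U|^3}{\Per(U)^2}.
\end{equation}
If equality holds, then $\de U$ is totally umbilic and $H$ is constant.
\end{theorem}

Since $\tau$ is increasing and $\tau(0)=1/3$, this refines P\'olya's inequality
$T\ge|U|^3/(3\,\Per(U)^2)$ for convex sets \cite{Po}, and extends it to sets of
arbitrary shape.

To prove Theorem~\ref{t.main}, we minimize the ratio of the two sides of
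\eqref{e.main} over all sets, with the volume fraction left free. The minimizer
is regular. We integrate its Euler--Lagrange equation against $|\nabla w|$ for
each of the two phases. This produces two identities involving exactly the
quantities in \eqref{e.T}, and Theorem~\ref{t.torsion} closes the argument.

The idea of testing the Euler--Lagrange equation with the gradient of an
auxiliary potential is taken from \cite{CG}, where the capacitary potential is
used. Letting the volume vary is a device familiar from the study of
isoperimetric profiles \cite{BP}. The proof of Theorem~\ref{t.torsion} combines
Bochner's formula with a comparison with radial solutions, in the tradition of
\cite{We,AM,ABM}. The new point is the construction of a family of radial
solutions which calibrates \eqref{e.torsion}.

\subsection{What remains open}
We do not identify the minimizers in a large box for $m\ne1/2$, and we do not
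prove that they are periodic. The constant $\Psi(m)$ is optimal among convex
containers, but for $m\neq 1/2$ we expect $e(m)$ to lie strictly above the lower
bound in \eqref{e.bulk bounds}. Closing this gap would require more than the
sign of the Ricci curvature. The explicit computations are made in dimension
three only.

\bigskip

The paper is organized as follows. In \S~\ref{s.notation} we collect the
properties of $\tau$ and $\Psi$. Theorem~\ref{t.torsion} is proved in
\S~\ref{s.torsion}. In \S~\ref{s.closed} we prove \eqref{e.main} for periodic
boundary conditions and, more generally, on closed manifolds. Convex containers
are reduced to this case in \S~\ref{s.convex}. In \S~\ref{s.exact} we discuss
sharpness and equality, and we prove the corollaries. The Appendix contains the
elementary computations on $\tau$.

\section{Notation and preliminaries}\label{s.notation}

We omit $\Om$ from the notation when it is clear from the context. Integrating
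by parts in \eqref{e.v}, we have
\begin{equation}\label{e.dual}
\NL(E)=\int_Ev=-\int_{\Om\setminus E}v
=\sup_{\phi}\frac{\big(\int_\Om(\chi_E-m)\,\phi\big)^2}{\int_\Om|\nabla\phi|^2},
\end{equation}
where $\phi$ ranges over the nonconstant functions in $H^1(\Om)$. In particular,
$\NL(E)\le\int_\Om|b|^2$ for every vector field $b$ which is tangent to $\de\Om$
and satisfies $\Div b=\chi_E-m$. Inequality \eqref{e.main} is invariant under
rescalings of the metric and under the exchange of $E$ with its complement.

\subsection{The function $\tau$}
We write $A(\mu):=\mu(1-3\mu)$, and $t=(1-3\mu)^{1/3}$ as in \eqref{e.tau}.
Primes denote derivatives with respect to $\mu$. The next lemma is proved in
Appendix~\ref{a.tau}.

\begin{lemma}\label{l.tau}
The function $\tau$ is $C^1$ on $(-\infty,1/3]$ and smooth on $(-\infty,1/3)$,
and $\tau,\tau',\tau''$ are positive. We have $\tau(0)=\frac13$,
$\tau(\frac13)=\frac35$ and
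\begin{equation}\label{e.tau prime}
\tau'=\frac95\,\frac{2+8t+5t^2}{(1+t+t^2)^4}.
\end{equation}
With $\rho:=\tau'/\tau''$, for $\mu<1/3$ it holds
\begin{gather}
A\tau'+(3-4\mu)\tau=1,\qquad A\tau''+(4-10\mu)\tau'=4\tau,\qquad
A\rho'=A-14\rho^2+(5-16\mu)\rho,\label{e.ode}\\
2\tau>(1-2\mu)\tau',\qquad 2\tau>3\rho\tau',\qquad 6\rho>t^3,\qquad
7\rho>t^3+t^{3/2}.\label{e.ineq}
\end{gather}
\end{lemma}

\subsection{Model cells}\label{ss.cells}
For $t\ne1$, consider the shell between the spheres of radii $t$ and $1$ in
$\R^3$. Let $w$ solve $-\Delta w=1$ there, with $w=0$ on the unit sphere and
$\de_\nu w=0$ on the other one. Then $|\nabla w|=|r^3-t^3|/(3r^2)$ at radius
$r$. On the unit sphere $H|\nabla w|=2\mu$, where $3\mu=1-t^3$. If $V$ is the
volume of the shell, an integration gives
\begin{equation}\label{e.shell}
\int|\nabla w|^2=\frac{4\pi}{45}\,|1-t|^3\,(1+3t+6t^2+5t^3)
=\tau(\mu)\,\frac{V^3}{(4\pi)^2}.
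\end{equation}

Now let $k>0$, $\mu_1=mk\le1/3$ and $\mu_2=-(1-m)k$, and let $t_1<1<t_2$ be the
corresponding radii. The set $\{t_1<|x|<1\}$ has volume fraction $m$ in the cell
$\{t_1<|x|<t_2\}$. Up to a constant, its potential is $(1-m)w_1$ in the inner
shell and $-mw_2$ in the outer one. By \eqref{e.shell}, for this configuration
\begin{equation}\label{e.cell}
\frac{\Per^2\,\NL}{|\text{cell}|^3}
=m^2(1-m)^2\,\big(m\,\tau(\mu_1)+(1-m)\,\tau(\mu_2)\big).
\end{equation}
The value $k=0$ corresponds to lamellae.

From now on $k$ is the minimizer in \eqref{e.Psi}, which is unique by strict
convexity, and $\mu_1,\mu_2$ are the corresponding values. Note that
\begin{equation}\label{e.balance}
(1-m)\,\mu_1+m\,\mu_2=0 .
\end{equation}
We also introduce the convex functions
\begin{equation}\label{e.f}
f_i(\mu):=c_i\,\tau(\mu)-2\mu,\qquad
c_1:=\frac{m}{(1-m)\,\Theta(m)},\quad c_2:=\frac{1-m}{m\,\Theta(m)} .
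\end{equation}

\begin{lemma}\label{l.Psi}
The function $\Psi$ is $C^1$ on $(0,1)$. For $m\le1/2$ the following holds.
\begin{itemize}
\item[(a)] $k\ge0$, with equality only for $m=1/2$. If $m\le m_0$, then
$\mu_1=1/3$ and \eqref{e.WS} holds. Moreover, $m/3\le\Theta(m)\le Cm$.
\item[(b)] $f_1(\mu_1)=1-m\,\dfrac{\Psi'}{2\Psi}$ and
$f_2(\mu_2)=1+(1-m)\,\dfrac{\Psi'}{2\Psi}$.
\item[(c)] $f_1(\mu)\ge f_1(\mu_1)$ for all $\mu\le\mu_1$. If $m\ge m_0$, also
$f_2(\mu)\ge f_2(\mu_2)$ for all $\mu\le\mu_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\tau_i=\tau(\mu_i)$ and $\tau_i'=\tau'(\mu_i)$.

(a) The derivative in $k$ of the function minimized in \eqref{e.Psi} is
$m^2\tau'(mk)-(1-m)^2\tau'(-(1-m)k)$. At $k=0$ it is negative for $m<1/2$ and
zero for $m=1/2$. At the endpoint $k=1/(3m)$ we have $t_1=0$ and
$t_2=m^{-1/3}$. By \eqref{e.tau prime}, the derivative is nonpositive there if
and only if
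\[
0\le(t_2-1)^2(2+8t_2+5t_2^2)-2(1+t_2+t_2^2)^2=3t_2^2\,(t_2^2-2t_2-5),
\]
that is, if and only if $m\le m_0$. In this case \eqref{e.WS} follows by
inserting $t_1$ and $t_2$ in \eqref{e.Psi}. We also obtain
\begin{equation}\label{e.stationary}
m^2\tau_1'\le(1-m)^2\tau_2',\qquad\text{with equality if }m\ge m_0 .
\end{equation}
The bounds on $\Theta$ follow from $k\ge0$ and from \eqref{e.WS}.

(b) For $m>m_0$ the minimizer is interior, so that
$\Theta'=\tau_1-\tau_2+\mu_1\tau_1'-\mu_2\tau_2'$. Since
$\mu_1^2\tau_1'=\mu_2^2\tau_2'$ by \eqref{e.stationary}, this can be written as
\[
\Theta'=\tau_1-\tau_2+A(\mu_1)\tau_1'-A(\mu_2)\tau_2' .
\]
The same formula holds for $m<m_0$, because there $A(\mu_1)=0$ and
$(1-m)\,d\mu_2/dm=-A(\mu_2)$. As $k$ depends continuously on $m$, $\Theta$ is
$C^1$. The first identity in \eqref{e.ode} gives
$\Theta'=2(\tau_2-\tau_1)+4k\Theta$, whence
\[
\frac{\Psi'}{2\Psi}=\frac1m-\frac1{1-m}+\frac{\tau_2-\tau_1}{\Theta}+2k .
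\]
Both identities follow from this and from $\Theta=m\tau_1+(1-m)\tau_2$.

(c) Set $\theta_i:=c_i\tau_i'/2$, so that $f_i'(\mu_i)=2(\theta_i-1)$. By
\eqref{e.stationary} we have $\theta_1\le\theta_2$, with equality if
$m\ge m_0$. The first inequality in \eqref{e.ineq} gives
$c_i\tau_i\ge(1-2\mu_i)\,\theta_1$. Using \eqref{e.balance},
\[
1=(1-m)\,c_1\tau_1+m\,c_2\tau_2
\ge\theta_1\big((1-m)(1-2\mu_1)+m(1-2\mu_2)\big)=\theta_1 .
\]
Hence $f_1'(\mu_1)\le0$, and $f_2'(\mu_2)\le0$ if $m\ge m_0$. The claim follows
by convexity.
\end{proof}

\section{A lower bound for the torsional rigidity}\label{s.torsion}

In this section we prove Theorem~\ref{t.torsion}. Write $g=|\nabla w|$. For
$a>0$ and $g>0$ we define
\begin{equation}\label{e.phi}
\ph_a(g):=\min_{\mu\le1/3}\big\{a\,(1-2\mu)+g^3\tau(\mu)\big\}.
\end{equation}
The main step is the following linear estimate.

\begin{proposition}\label{p.linear}
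Under the assumptions of Theorem~\ref{t.torsion}, for every $a>0$,
\begin{equation}\label{e.linear}
T(U)+a\int_{\de U}(1-gH)\ \ge\ \int_{\de U}\ph_a(g).
\end{equation}
If equality holds, then $\de U$ is totally umbilic, and at each of its points
$gH/2$ is the minimizer in \eqref{e.phi}.
\end{proposition}

When the metric is rescaled by a factor $\lambda$, \eqref{e.linear} is
transformed into the same inequality with $\lambda^3a$ in place of $a$. We may
therefore fix
\[
a=\tfrac1{15},\qquad\text{so that}\quad 2a=(\tfrac13)^3\,\tau'(\tfrac13).
\]
Let $\mu_0(g)$ be the minimizer in \eqref{e.phi}. For $g\le1/3$ it equals
$1/3$. For $g>1/3$ it is determined by $g^3\tau'(\mu_0)=2a$, and hence
\begin{equation}\label{e.mu0}
g\,\frac{d\mu_0}{dg}=-3\rho(\mu_0).
\end{equation}

\subsection{A field of radial solutions}
In this subsection $w$ and $g$ are independent variables in
\[
\cQ:=\{(w,g):\ w\ge0,\ g>0\},\qquad\text{and}\qquad
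q:=\big(g^2+\tfrac23w\big)^{1/2}.
\]
A radial solution of $-\Delta w=1$ traces a curve in $\cQ$. We cover $\cQ$ by the
curves of those solutions which are optimal in \eqref{e.phi} at $w=0$. The
region $\{q\le1/3\}$ is covered by balls and the rest by shells. The function
$\mu$ below is the value of $gH/2$ on the solution through a given point.

\begin{lemma}\label{l.field}
There exist locally Lipschitz functions $\mu:\cQ\to(-\infty,1/3]$ and
$Z:\cQ\to(0,\infty)$, whose restrictions to $\{q\le1/3\}$ and to $\{q>1/3\}$
are smooth, with the following properties. Set
\[
Y:=g^3\tau(\mu),\qquad \cD:=-g^2\de_w+(1-2\mu)\,g\,\de_g .
\]
\begin{itemize}
\item[(a)] In both regions,
\[
\cD\mu=A(\mu),\qquad \cD Z=2Y+(4\mu-1)Z,\qquad
\big(2Z-g^3\tau'(\mu)\big)\,\de_g\mu=0 .
\]
\item[(b)] In both regions, $Z+2g\,\de_gZ>0$.
\item[(c)] $\mu(0,g)=\mu_0(g)$ and $Z(0,g)=a$.
\item[(d)] On bounded subsets of $\cQ$ where $w$ is bounded away from zero,
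$\mu$ and $Z/g$ are bounded.
\end{itemize}
\end{lemma}

\begin{proof}
The proof consists of four steps.

\medskip
\textsc{Step 1.} \textit{The region $\{q\le1/3\}$.}
Here we set
\[
\mu:=\frac13,\qquad Z:=\frac{a\,g}{q}-\frac65\,g\,w
=\frac95\,g^3+g\Big(\frac aq-\frac95\,q^2\Big).
\]
Since $a/q^3\ge9/5$, we have $Z\ge\frac95g^3$, with equality on $\{q=1/3\}$.
From $\cD q=0$ we get $\cD Z=\frac13Z+\frac65g^3$, which gives (a). Moreover,
\[
Z+2g\,\de_gZ=g\Big(\frac{a}{q^3}\,(g^2+2w)-\frac{18}5\,w\Big)\ge\frac95\,g^3 .
\]
Properties (c) and (d) are clear in this region.

\medskip
\textsc{Step 2.} \textit{The shells do not cross.}
For $b>1/3$ let $\mu(b,g)$ and $w(b,g)$, $0<g\le b$, solve
\begin{equation}\label{e.traj}
g\,\frac{\de\mu}{\de g}=\frac{A(\mu)}{1-2\mu},\qquad
\frac{\de w}{\de g}=-\frac{g}{1-2\mu},\qquad
\mu(b,b)=\mu_0(b),\quad w(b,b)=0 .
\end{equation}
The solution exists on $(0,b]$, since $\mu$ stays between $\mu_0(b)$ and $0$.
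Denote $\de/\de b$ by a dot. We claim that $\dot w>0$.

At $g=b$, by \eqref{e.mu0},
\[
\dot w=\frac b{1-2\mu}>0,\qquad b\,\dot\mu=-3\rho-\frac{A}{1-2\mu}<0 .
\]
The last inequality is obvious for $\mu\ge0$. For $\mu<0$ it follows from
$-A/(1-2\mu)<t^3/2$ and \eqref{e.ineq}. Since $\dot\mu$ solves a homogeneous
linear equation in $g$, it is negative on all of $(0,b]$.

Fix $b$, and let $(g_1,b]$ be the largest interval on which $\dot w>0$. Near
each point of this arc we can regard $\mu$ as a smooth function of $(w,g)$. In
these variables \eqref{e.traj} reads $\cD\mu=A(\mu)$, and $\cD$ is a positive
multiple of the derivative with respect to $g$ along the arc. The function
$y:=g\,\de_g\mu$, with the derivative taken at fixed $w$, is given by
\begin{equation}\label{e.y}
y=\frac{A}{1-2\mu}+\frac{g^2\,\dot\mu}{(1-2\mu)\,\dot w}\ <\ \frac{A}{1-2\mu}.
\end{equation}
In particular $y=-3\rho$ at $g=b$. We apply $g\,\de_g$ to the equation
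$-g^2\de_w\mu+(1-2\mu)y=A$, and use the equation itself to eliminate
$\de_w\mu$. The result is
\[
\cD y=2y^2+(3-10\mu)\,y-2A .
\]
Consider $z:=y+\frac72\rho(\mu)$, which is positive at $g=b$. At a point where
$z=0$, the last identity in \eqref{e.ode} and $3A=t^3(1-t^3)$ give
\[
\cD z=-\tfrac12(7\rho)^2+7\rho\,t^3+\tfrac32A
=-\tfrac12\big((7\rho-t^3)^2-t^3\big),
\]
which is negative by \eqref{e.ineq}. At the largest zero of $z$ in $(g_1,b)$ we
would instead have $\cD z\ge0$. Hence
\begin{equation}\label{e.barrier}
y>-\tfrac72\,\rho\qquad\text{on }(g_1,b].
\end{equation}
If $g_1>0$, then $\dot w\to0$ and $y\to-\infty$ as $g\downarrow g_1$, by
\eqref{e.y}. This contradicts \eqref{e.barrier}. Thus $g_1=0$, as claimed.

\medskip
\textsc{Step 3.} \textit{The shells cover $\{q>1/3\}$.}
For $g>1/3$ we have $w(g,g)=0$. For $g\le1/3$, as $b\downarrow1/3$ the solution
of \eqref{e.traj} converges to $\mu=1/3$, $w=\frac32(\frac19-g^2)$, which is the
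curve $\{q=1/3\}$. Finally, let $b\to\infty$, and let $t_0$ be the value of $t$
corresponding to $\mu_0(b)$. By \eqref{e.tau prime}, $t_0\to\infty$ and $b/t_0^2$
has a positive limit. Since $1-2\mu\le t_0^3$ along the solution,
\[
w(b,g)\ge\frac{b^2-g^2}{2t_0^3}\to\infty ,
\]
uniformly for $g$ bounded. Together with $\dot w>0$, this shows that
$(b,g)\mapsto(w(b,g),g)$ is a diffeomorphism onto $\{q>1/3\}$. It also shows that
$b$ is bounded on bounded sets, and that $b\to1/3$ and $\mu\to1/3$ at every point
of $\cQ\cap\{q=1/3\}$.

\medskip
\textsc{Step 4.} \textit{Conclusion.}
On $\{q>1/3\}$ we take the function $\mu$ just constructed and
\[
Z:=\tfrac12\,g^3\,\tau'(\mu).
\]
By Steps 1 and 3, $\mu$ and $Z$ are continuous on $\cQ$, and (c) and (d) hold.
The second identity in \eqref{e.ode} gives
\[
\cD Z=\tfrac12g^3\big(3(1-2\mu)\tau'+A\tau''\big)=2Y+(4\mu-1)Z,
\]
which proves (a). Property (b) follows from \eqref{e.barrier}, because
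$Z+2g\,\de_gZ=g^3\tau''\,(y+\frac72\rho)$.

It remains to check the Lipschitz bound near $\{q=1/3\}$. By \eqref{e.y},
\eqref{e.barrier} and \eqref{e.ode}, both $y$ and $\tau''y$ are bounded on bounded
sets. Hence $\de_g\mu$ and $\de_gZ$ are locally bounded in $\cQ$, and by (a) so
are $\de_w\mu$ and $\de_wZ$.
\end{proof}

\subsection{Proof of Proposition~\ref{p.linear}}
By elliptic regularity $w\in C^3(\overline U)$, and by Hopf's lemma $g>0$ on
$\de U$. Where $g>0$, let $\nu:=-\nabla w/g$. Let $H=\Div\nu$ be the mean
curvature of the level sets, $\II^\circ$ the traceless part of their second
fundamental form, and $\nabla^\top$ the tangential gradient. On $\de U$, $\nu$ is
the outer normal. Setting $\omega:=gH/2$, the equation for $w$ becomes
\begin{equation}\label{e.normal}
\de_\nu w=-g,\qquad \de_\nu g=1-2\omega .
\end{equation}
Bochner's formula gives
\begin{equation}\label{e.bochner}
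g\,\Delta g=|\nabla^2w|^2-|\nabla g|^2+\Ric(\nabla w,\nabla w)
\ \ge\ 2\omega^2+g^2|\II^\circ|^2+|\nabla^\top g|^2 .
\end{equation}

We evaluate the functions of Lemma~\ref{l.field} at $(w(x),g(x))$, and consider
the vector field
\[
X:=Z\,\nabla g-\big((1-2\mu)Z+Y\big)\,\nu ,
\]
which is locally Lipschitz on $\{g>0\}$. Its divergence can be computed almost
everywhere by the chain rule, using on $\{q\le1/3\}$ the formulas valid in that
region. Put $d:=\omega-\mu$. By \eqref{e.normal}, every function $f$ of $(w,g)$
satisfies
\begin{equation}\label{e.chain}
g\,\de_\nu f=\cD f-2d\,g\,\de_gf .
\end{equation}
From \eqref{e.normal} and \eqref{e.bochner} we obtain
\[
g\,(\Div X+g^2)\ge(Z+g\,\de_gZ)\,|\nabla^\top g|^2+Z\,g^2|\II^\circ|^2+R,
\]
where
\[
R:=2Z\omega^2-2d\,g\,\de_\nu Z+2Z\,g\,\de_\nu\mu-g\,\de_\nu Y
-2\omega\big((1-2\mu)Z+Y\big)+g^3 .
\]
We insert \eqref{e.chain} and $\omega=\mu+d$, and use
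$g\,\de_gY=3Y+g^3\tau'\,g\,\de_g\mu$. Then $R=R_0+R_1d+R_2d^2$, with
\begin{align*}
R_0&=2Z\,(\cD\mu-A)+g^3-\cD Y-2\mu Y,\\
R_1&=-2\big(\cD Z-2Y-(4\mu-1)Z\big)-2\,(2Z-g^3\tau')\,g\,\de_g\mu,\\
R_2&=2\,(Z+2g\,\de_gZ).
\end{align*}
By \eqref{e.ode}, $\cD Y=g^3\big(3(1-2\mu)\tau+A\tau'\big)=g^3-2\mu Y$. Hence
Lemma~\ref{l.field}(a) gives $R_0=R_1=0$. By Lemma~\ref{l.field}(b), $R_2>0$ and
$Z+g\,\de_gZ>0$. Therefore
\begin{equation}\label{e.pointwise}
\Div X+g^2\ \ge\ W:=Z\,g\,|\II^\circ|^2+\frac{R_2}{g}\,(\omega-\mu)^2\ \ge\ 0
\qquad\text{a.e.~on }\{g>0\}.
\end{equation}
On $\de U$, by Lemma~\ref{l.field}(c),
\[
X\cdot\nu=a\,(1-gH)-\ph_a(g).
\]

To remove the critical points, let $\eta$ be a smooth nondecreasing function
with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. For small $\eps$ the set
$\{g\le2\eps\}$ lies in a fixed compact subset of $U$. There $|\nabla g|\le C$,
and $|X|\le Cg$ by Lemma~\ref{l.field}(d). We multiply \eqref{e.pointwise} by
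$\eta(g/\eps)$ and integrate by parts:
\[
\int_{\de U}X\cdot\nu+\int_Ug^2\ \ge\
\int_U\eta(g/\eps)\,W-C\,\big|\{\eps<g<2\eps\}\big| .
\]
The last term tends to zero with $\eps$, and \eqref{e.linear} follows. In the
case of equality $W=0$ almost everywhere near $\de U$. By continuity,
$\II^\circ=0$ and $\omega=\mu_0(g)$ on $\de U$. \qed

\subsection{Proof of Theorem~\ref{t.torsion}}
The function $\ph_a$ is strictly convex. To see this we may take $a=1/15$. Its
derivative is $3g^2\tau(\mu_0(g))$, which is increasing for $g\le1/3$. For
$g>1/3$, \eqref{e.mu0} and \eqref{e.ineq} give
$\ph_a''=3g\,(2\tau-3\rho\tau')>0$.

Let $P=\Per(U)$ and $\ell=|U|/P$. Since $\int_{\de U}g=|U|$, the mean value of
$g$ on $\de U$ is $\ell$. By \eqref{e.linear} and Jensen's inequality,
\[
\frac{T(U)}{P}-2a\,\bar\mu(U)\ \ge\ \min_{\mu\le1/3}\big\{\ell^3\tau(\mu)-2a\mu\big\}
\qquad\text{for all }a>0 .
\]
The right-hand side is at least $-2a/3$, so letting $a\to\infty$ we get
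$\bar\mu(U)\le1/3$. We now choose $2a=\ell^3\tau'(\bar\mu(U))$. The minimum is
then attained at $\mu=\bar\mu(U)$, and \eqref{e.torsion} follows.

If equality holds in \eqref{e.torsion}, it holds in Jensen's inequality and in
\eqref{e.linear}. Thus $g$ is constant on $\de U$, and
Proposition~\ref{p.linear} shows that $\de U$ is umbilic with constant $H$. \qed

\section{Periodic boundary conditions and closed manifolds}\label{s.closed}

In this section $\Om$ is a closed connected $3$-manifold with $\Ric\ge0$,
rescaled so that $|\Om|=1$. For a set $E$ we write $P=\Per(E)$, $\NL=\NL(E)$ and
$m=|E|$.

\subsection{A penalized problem}
The infimum of $P^2\,\NL/\Psi(m)$ need not be attained, because the pattern may
become finer and finer, or $m$ may tend to zero. For $0\le\delta<1$ we therefore
consider
\[
J_\delta(E):=\frac{P^2\,\NL}{\Psi(m)}\,\Big(\frac{P}{m(1-m)}\Big)^{\delta},
\]
defined on \emph{all} sets of finite perimeter with $0<m<1$.

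\begin{lemma}\label{l.min}
For $\delta>0$ the functional $J_\delta$ has a minimizer. For $\delta\ge0$, every
minimizer has a boundary $\Sigma$ of class $C^{3,\alpha}$, on which
\begin{equation}\label{e.EL}
H+\sigma v=\Lambda,\qquad \sigma=\frac{2}{2+\delta}\,\frac{P}{\NL},\qquad
\Lambda=\frac{P}{2+\delta}\Big(\frac{\Psi'(m)}{\Psi(m)}+\delta\,\frac{1-2m}{m(1-m)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
We first recall the usual proof of \eqref{e.main} with a rough constant. Since
$\Ric\ge0$, the heat semigroup satisfies
$\|\chi_E-e^{s\Delta}\chi_E\|_{L^1}\le C\sqrt s\,P$ for all $s>0$, see
\cite{Le}. By the spectral theorem,
$\int(\chi_E-m)\,e^{s\Delta}(\chi_E-m)\le\NL/s$. Hence
\[
m(1-m)\le C\sqrt s\,P+\NL/s .
\]
Optimizing in $s$ and using Lemma~\ref{l.Psi}(a), we find $J_0\ge c>0$.

The isoperimetric inequality on $\Om$ gives $P\ge c\,(m(1-m))^{2/3}$. Thus, for
$\delta>0$, on the sublevel sets of $J_\delta$ the perimeter is bounded and $m$
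stays away from $0$ and $1$. The quantities $\NL$ and $m$ are Lipschitz
continuous with respect to the $L^1$ distance, because the potentials are
uniformly bounded. A minimizer therefore exists by the direct method.

Let $E$ be a minimizer, with $\delta\ge0$. By the same Lipschitz continuity,
$\Per(E)\le\Per(E')+C\,|E\triangle E'|$ whenever $|E\triangle E'|$ is small. In
dimension three this implies that $\Sigma$ is a $C^{1,\alpha}$ surface
\cite{Ta}. Under a deformation with normal velocity $\xi$, the first variations
of $P$, $\NL$ and $m$ are $\int_\Sigma H\xi$, $2\int_\Sigma v\,\xi$ and
$\int_\Sigma\xi$, the first one in the weak sense. Differentiating
$\log J_\delta$ gives \eqref{e.EL}. Since $v\in C^{1,\alpha}$, Schauder theory
shows that $\Sigma$ is $C^{3,\alpha}$.
\end{proof}

\subsection{Two identities}
Let $E$ be a minimizer of $J_\delta$. Passing to the complement if necessary, we
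assume $m\le1/2$. Let $U_1$ and $U_2$ be the interiors of $E$ and of its
complement, let $w_i$ be their torsion functions, and set $T_i=T(U_i)$ and
$\bar\mu_i=\bar\mu(U_i)$.

\begin{lemma}\label{l.identities}
It holds
\begin{gather}
\sigma(1-m)\,T_1-2P\bar\mu_1=\sigma\,\NL-m\Lambda,\qquad
\sigma m\,T_2-2P\bar\mu_2=\sigma\,\NL+(1-m)\Lambda,\label{e.identities}\\
(1-m)\,\bar\mu_1+m\,\bar\mu_2\le0 .\label{e.sign}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{e.dual} and Green's formula in $U_1$ and in $U_2$,
\[
\NL=(1-m)\,T_1+\int_\Sigma v\,|\nabla w_1|,\qquad
-\NL=-m\,T_2+\int_\Sigma v\,|\nabla w_2| .
\]
We substitute $\sigma v=\Lambda-H$. Since $\int_\Sigma|\nabla w_i|=|U_i|$ and
the mean curvature of $\de U_2$ is $-H$, we obtain \eqref{e.identities}. Adding
the two identities with weights $1-m$ and $m$ gives
\[
2P\,\big((1-m)\bar\mu_1+m\bar\mu_2\big)=\sigma\,\big((1-m)^2T_1+m^2T_2-\NL\big).
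\]
Let $\phi$ be equal to $(1-m)w_1$ in $U_1$ and to $-mw_2$ in $U_2$. Testing
\eqref{e.dual} with $\phi$ we get
\begin{equation}\label{e.TT}
\NL\ge(1-m)^2\,T_1+m^2\,T_2 ,
\end{equation}
and \eqref{e.sign} follows.
\end{proof}

\subsection{Proof of \eqref{e.main} on closed manifolds}\label{ss.proof}
Let $E$ be as above, and set
\[
\kappa:=\frac{2}{2+\delta}\,\frac{\Psi(m)}{P^2\,\NL}.
\]
We show that $\kappa\le1+C\delta$, with $C$ an absolute constant.

First, there is an index $i$ such that
\begin{equation}\label{e.choice}
\bar\mu_i\le\mu_i,\qquad\text{and}\qquad i=1\ \text{ if }\ m\le m_0 .
\end{equation}
Indeed, if $m\le m_0$, then $\bar\mu_1\le1/3=\mu_1$ by Theorem~\ref{t.torsion}
and Lemma~\ref{l.Psi}(a). If $m>m_0$, we compare \eqref{e.sign} with
\eqref{e.balance}. For this index, Lemma~\ref{l.Psi}(a) shows that $c_i$ lies
between two positive absolute constants and that $|f_i(\mu_i)|\le C$.

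We divide the $i$-th identity in \eqref{e.identities} by $P$. By \eqref{e.EL}
and Lemma~\ref{l.Psi}(b), the right-hand side becomes
\[
\frac{1}{2+\delta}\Big(2f_1(\mu_1)-\delta\,\frac{1-2m}{1-m}\Big)\quad\text{if }i=1,
\qquad
\frac{1}{2+\delta}\Big(2f_2(\mu_2)+\delta\,\frac{1-2m}{m}\Big)\quad\text{if }i=2 .
\]
In view of \eqref{e.choice}, this is at most $f_i(\mu_i)+C\delta$. On the
left-hand side we apply Theorem~\ref{t.torsion} to $U_i$. Since
$c_1=(1-m)m^3/\Psi$ and $c_2=m(1-m)^3/\Psi$, we arrive at
\begin{equation}\label{e.key}
\kappa\,c_i\,\tau(\bar\mu_i)-2\bar\mu_i\ \le\ f_i(\mu_i)+C\delta .
\end{equation}
In particular $\bar\mu_i\ge-C$, so that $c_i\,\tau(\bar\mu_i)$ is bounded below by
a positive absolute constant. By \eqref{e.choice} and Lemma~\ref{l.Psi}(c),
\begin{equation}\label{e.key2}
f_i(\mu_i)\le f_i(\bar\mu_i)=c_i\,\tau(\bar\mu_i)-2\bar\mu_i .
\end{equation}
Combining \eqref{e.key} and \eqref{e.key2} gives
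$(\kappa-1)\,c_i\,\tau(\bar\mu_i)\le C\delta$, that is $\kappa\le1+C\delta$.

Finally, $P/(m(1-m))\ge c_\Om>0$ by the isoperimetric inequality. Hence, for
every set $E'$ and every $\delta\in(0,1)$,
\[
J_\delta(E')\ge\min J_\delta\ge\frac{2\,c_\Om^{\,\delta}}{(2+\delta)(1+C\delta)} .
\]
Letting $\delta\to0$ we obtain $J_0(E')\ge1$, which is \eqref{e.main}. \qed

\section{Convex containers}\label{s.convex}

Let $\Om\subset\R^3$ be bounded, open and convex, and let $E\subset\Om$ have
finite perimeter. We approximate the double of $\Om$ by convex hypersurfaces of
$\R^4$. Let $h$ be a smooth concave function on $\Om$ which tends to $-\infty$ at
the boundary; one can take the logarithm of the first Dirichlet eigenfunction
\cite{BL}. For $s<\max h$, the set $\Om_s:=\{h>s\}$ is convex and smooth. We
denote by $m_s$ the volume fraction of $E$ in $\Om_s$.

\medskip
\textsc{Step 1.} \textit{Inequality \eqref{e.main} holds in $\Om_s$ for almost
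every $s$ with $0<m_s<1$.}
By Tonelli's theorem, for almost every $s$,
\begin{equation}\label{e.tonelli}
\int_{\Om_s}(h-s)^{-1/2}\,d|D\chi_E|<\infty .
\end{equation}
Fix such an $s$, and let
\[
M_\eps:=\big\{(x,z)\in\Om\times\R:\ z^2=\eps^2\,(h(x)-s)\big\}.
\]
This is a smooth closed convex hypersurface, so that $\Ric\ge0$. It consists of
two graphs over $\Om_s$, with volume density
\[
1\le\varrho_\eps\le1+C\eps\,(h-s)^{-1/2}.
\]
In particular $\varrho_\eps\to1$ in $L^p(\Om_s)$ for all $p<2$. Lifting to one of
the graphs multiplies lengths and areas by at most $\varrho_\eps$.

Let $E_\eps\subset M_\eps$ be the preimage of $E$, and let $m_\eps$ be its volume
fraction. Then $|M_\eps|\to2|\Om_s|$ and $m_\eps\to m_s$. The set $E_\eps$ is
symmetric in $z$, so it has no perimeter on $\{z=0\}$. By \eqref{e.tonelli},
\[
\Per(E_\eps;M_\eps)\le2\int_{\Om_s}\varrho_\eps\,d|D\chi_E|
\ \longrightarrow\ 2\,\Per(E;\Om_s).
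\]
Let $v_\eps$ solve $-\Delta v_\eps=\varrho_\eps(\chi_E-m_\eps)$ in $\Om_s$ with
Neumann conditions. By $L^p$ regularity, $\nabla v_\eps$ converges to the gradient
of the potential of $E$ in $\Om_s$, in $W^{1,p}$ for $p<2$ and hence in $L^{p'}$
for every $p'<6$. Let $\phi$ be smooth on $M_\eps$, and let $\phi_\pm$ be its
restrictions to the two graphs, regarded as functions on $\Om_s$. Then
$|\nabla\phi_\pm|\le\varrho_\eps|\nabla^{M_\eps}\phi|$, and
\[
\int_{M_\eps}(\chi_{E_\eps}-m_\eps)\,\phi
=\sum_\pm\int_{\Om_s}\nabla v_\eps\cdot\nabla\phi_\pm
\le\Big(2\int_{\Om_s}\varrho_\eps|\nabla v_\eps|^2\Big)^{1/2}
\Big(\int_{M_\eps}|\nabla^{M_\eps}\phi|^2\Big)^{1/2}.
\]
By \eqref{e.dual} and H\"older's inequality,
$\limsup_{\eps\to0}\NL(E_\eps;M_\eps)\le2\,\NL(E;\Om_s)$. We apply \eqref{e.main}
in $M_\eps$ and let $\eps\to0$. The factors of $2$ cancel, and the claim follows.

\medskip
\textsc{Step 2.} \textit{Passage to $\Om$.}
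Let $s\to-\infty$ along values as in Step 1, so that $|\Om_s|\to|\Om|$ and
$m_s\to m$. Clearly $\Per(E;\Om_s)\le\Per(E;\Om)$. The Poincar\'e constants of the
convex sets $\Om_s$ are uniformly bounded. Hence the potentials $v_s$ are bounded
in $H^1(\Om_s)$. Along a subsequence, $\NL(E;\Om_s)$ tends to some $N$, and $v_s$
converges weakly in $H^1_{\rm loc}(\Om)$ to a function $\phi\in H^1(\Om)$ with
$\int_\Om|\nabla\phi|^2\le N$. Using the uniform $L^2$ bound near $\de\Om$ and
\eqref{e.dual},
\[
N=\lim\int_{\Om_s}(\chi_E-m_s)\,v_s=\int_\Om(\chi_E-m)\,\phi
\le\big(N\cdot\NL(E;\Om)\big)^{1/2}.
\]
Thus $N\le\NL(E;\Om)$, and \eqref{e.main} holds in $\Om$.

The lower bound for $F_\gamma$ in Theorem~\ref{t.main} follows from the
inequality between arithmetic and geometric means,
\begin{equation}\label{e.amgm}
P+\gamma\,\NL\ge3\,\big(\gamma\,P^2\,\NL/4\big)^{1/3},
\end{equation}
in which equality holds when $P=2\gamma\,\NL$. \qed

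\section{Sharpness and exact solutions}\label{s.exact}

\subsection{Proof of Theorem~\ref{t.main-0-alias}}
```

Replace the last line above by the heading below; the paper continues from there.

```latex
\subsection{Proof of Theorem~\ref{t.main} (i), (ii) and (iii)}
By symmetry we may assume $m\le1/2$.

Assertion (ii) follows from Lemma~\ref{l.Psi}(a) and \eqref{e.cell}, since for
$m\le m_0$ the optimal cell has $t_1=0$.

We prove (i). For $m=1/2$, equality holds when $\Om$ is a cube and $E$ is one
half of it. For $m<1/2$, let $t_1<1<t_2$ be the radii of the optimal cell, and
let $v(r)$ be its radial potential. Consider the convex set
\[
\Om_\eps:=\big\{(x',x_3):\ t_1<x_3<t_2,\ |x'|<\eps x_3\big\},
\qquad E_\eps:=\Om_\eps\cap\{x_3<1\}.
\]
The volumes of $\Om_\eps$ and $E_\eps$, and the relative perimeter of $E_\eps$,
are those of the cell multiplied by $\eps^2/4$. The field
$b(x)=-v'(x_3)\,x/x_3$ is tangent to $\de\Om_\eps$, and satisfies
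$\Div b=\chi_{E_\eps}-m$ and $|b|^2\le(1+\eps^2)\,v'(x_3)^2$. Hence, by
\eqref{e.cell},
\[
\Per(E_\eps;\Om_\eps)^2\,\NL(E_\eps;\Om_\eps)\le(1+\eps^2)\,\Psi(m)\,|\Om_\eps|^3 .
\]

We prove (iii). Equal and equally spaced slabs give the constant
$m^2(1-m)^2/3$, which equals $\Psi(m)$ for $m=1/2$. Conversely, let equality hold
on a flat torus of unit volume. Then $E$ minimizes $J_0$, and \S~\ref{ss.proof}
applies with $\delta=0$ and $\kappa=1$. By \eqref{e.key2}, equality holds in
\eqref{e.key}, and hence in \eqref{e.torsion} for $U_i$. So $\Sigma$ is totally
umbilic with constant mean curvature, and by \eqref{e.EL} the potential $v$ is
constant on $\Sigma$.

Suppose that $H\ne0$. Then one of the phases is a union of balls with disjoint
closures, and we use the unique continuation argument of
\cite[Proposition~6.1]{CS}. We lift everything to $\R^3$, and put the origin at
the center of one of the balls. In this ball $v$ is radial. It therefore has
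radial Cauchy data on its boundary. The complement of the balls is connected, so
there $v=\beta_0+\beta_1|x|^{-1}+\beta_2|x|^2$ with $\beta_2\neq0$. This is
impossible, since $v$ is periodic.

Hence $H=0$, and $\Sigma$ is a union of parallel flat tori. A slab of width $d$
has torsional rigidity $d^3/12$ per unit area. By H\"older's inequality,
$T_j\ge|U_j|^3/(3P^2)$ for $j=1,2$, with equality only if all the slabs of $U_j$
have the same width. By \eqref{e.TT},
\[
\Psi(m)=P^2\,\NL\ge\tfrac13\,m^2(1-m)^2 .
\]
By Lemma~\ref{l.Psi}(a) this forces $m=1/2$. Equality then holds throughout, and
all the widths are equal. \qed

\subsection{Proof of Corollary~\ref{c.bulk}}
The lower bound is contained in Theorem~\ref{t.main}.

For the upper bound we compute $\Per^2\,\NL/|C|^3$ for the three classical
patterns, where $C$ is the periodicity cell. Let $R$ be the radius of the ball,
respectively the disc, with the same measure as $C$. By the definition of the
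Madelung constants, the periodic Green functions of the two lattices are
\[
\frac1{4\pi|x|}-\frac{\alpha_3}{2\pi R}+\frac{|x|^2}{6|C|}
\qquad\text{and}\qquad
-\frac1{2\pi}\log\frac{|x|}R-\frac{\alpha_2}\pi+\frac{|x|^2}{4|C|},
\]
up to functions which vanish at the origin and are harmonic away from the other
lattice points. For $m\le1/2$ the balls, or discs, of volume fraction $m$
centered at the lattice points are disjoint. Integrating twice over one of them,
and using the mean value property, gives $\Psi_S$ and $\Psi_C$. Slabs give
$\Psi_L$.

We choose the scale of each pattern so that equality holds in \eqref{e.amgm}.
Each pattern is generated by reflections from a rectangular box. After a
deformation tending to the identity as $L\to\infty$, the cube $Q_L$ is tiled by
such boxes. This proves the upper bound.

Finally, the minimum in \eqref{e.bulk}, divided by $L^3$, is a concave function of
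$\gamma$, and $L^{-3}\NL(E_L)$ is one of its supergradients. The limit
$\gamma^{1/3}e(m)$ is differentiable in $\gamma$. Hence
$\gamma L^{-3}\NL(E_L)\to\frac13\gamma^{1/3}e(m)$, and the remaining two thirds
of the energy are perimeter. \qed

\subsection{Proof of Corollary~\ref{c.droplet}}
Let $P_*=4\pi r^2$. By Theorem~\ref{t.main}(ii),
\[
N_*:=\NL(B_r;B_R)=\frac{\Psi(m)\,|\Om|^3}{P_*^2}
=\frac{4\pi}{15}\,r^5\,\big(2-3m^{1/3}+m\big).
\]
The assumption on $\gamma$ means that $2\gamma N_*\le P_*$. By the isoperimetric
inequality, $\lambda:=\Per(E;\R^3)/P_*\ge1$. Since $\Per(E;\Om)\le\lambda P_*$,
\eqref{e.main} gives $\NL(E;\Om)\ge N_*/\lambda^2$. The function
$\lambda P_*+\gamma N_*/\lambda^2$ is strictly increasing for $\lambda\ge1$. This
proves the inequality. In the case of equality $\lambda=1$, so $E$ is a ball. \qed

\begin{remark}\label{r.gamow}
Let $E\subset\R^3$ be a bounded set, and apply \eqref{e.main} in a ball whose
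radius tends to infinity. Then $\NL$ converges to $D/(4\pi)$, where
$D=\int_E\int_E|x-y|^{-1}dx\,dy$, and \eqref{e.WS} gives
$\Per(E)^2D\ge\frac{72\pi}5|E|^3$. By \eqref{e.amgm},
\[
\Per(E)+\tfrac12D\ \ge\ 3\,(9\pi/5)^{1/3}\,|E| ,
\]
with equality for the ball of volume $5/2$. This is the minimal binding energy
determined in \cite{CG}.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{l.tau}}\label{a.tau}

We use the polynomials
\[
S=1+t+t^2,\qquad Q=1+3t+6t^2+5t^3,\qquad N=2+8t+5t^2,\qquad K=5+11t+5t^2 .
\]
Recall that $\tau=3Q/(5S^3)$, $\mu=(1-t^3)/3$ and $d\mu/dt=-t^2$. From
\[
S\,\frac{dQ}{dt}-3Q\,\frac{dS}{dt}=-3t^2N,\qquad
S\,\frac{dN}{dt}-4N\,\frac{dS}{dt}=-6tK
\]
we obtain
\[
\tau'=\frac{9N}{5S^4},\qquad \rho=\frac{\tau'}{\tau''}=\frac{t\,NS}{6K}.
\]
This proves \eqref{e.tau prime} and the assertions on signs and regularity.

Since $A=t^3(1-t)S/3$ and $3-4\mu=(5+4t^3)/3$, the first identity in
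\eqref{e.ode} is equivalent to
\[
3t^3(1-t)\,N+(5+4t^3)\,Q=5S^3 .
\]
Both sides equal $5+15t+30t^2+35t^3+30t^4+15t^5+5t^6$. Differentiating once in
$\mu$ gives the second identity. Differentiating again gives
$A\tau'''+(5-16\mu)\tau''=14\tau'$, and the third identity follows from
$\rho'=1-\rho\,\tau'''/\tau''$.

The first three inequalities in \eqref{e.ineq} are equivalent to the positivity,
for $t>0$, of
\begin{align*}
2QS-(1+2t^3)N&=15t^2+24t^3+6t^4,\\
4QK-3tN^2&=20+92t+176t^2+172t^3+100t^4+25t^5,\\
NS-t^2K&=2+10t+10t^2+2t^3 .
\end{align*}
The last one is equivalent to $7NS-6t^2K>6\sqrt t\,K$. Since
$6\sqrt t\le\frac52+\frac{18}5t$, it follows by comparing the coefficients of
\begin{align*}
7NS-6t^2K&=14+70t+75t^2+25t^3+5t^4,\\
\big(\tfrac52+\tfrac{18}5t\big)K&=\tfrac{25}2+\tfrac{91}2t+\tfrac{521}{10}t^2+18t^3 .
\end{align*}
This completes the proof. \qed

\end{document}
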